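\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\av}[1]{\langle #1\rangle_\Lambda}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill $\square$\medskip}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}

\begin{document}

\title{A short proof of the decay of the vorticity modes for the Navier-Stokes equations on the flat cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent AMS classification scheme numbers: 35Q30, 76D03, 76D05

\begin{abstract}
Boldrighini and Butt\`a wrote the no-slip Navier-Stokes problem on a flat cylinder as a system of ODE's for the Neumann modes of the vorticity, with a source on the boundary. They proved that it has a unique global solution, whose modes decay exponentially in the periodic wave number and as an inverse square in the other one. We give a short self-contained proof of their theorem. The source is written as a weighted average of the modes in which its feedback on itself is a strict contraction. One continuity argument for the Galerkin approximations then gives all the decay estimates, for all times and for data of any size.
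\end{abstract}

\section{Introduction}
\label{sec:1}

Let $\mc C=\bb T\times[0,\pi]$, with $\bb T=\bb R/2\pi\bb Z$. An incompressible fluid of unit viscosity which fills $\mc C$ and adheres to its walls obeys the Navier-Stokes (NS) system
\begin{equation}
\label{ns}
\left\{\begin{array}{l} \partial_t u+(u\cdot\nabla)u=\Delta u-\nabla p,\qquad \nabla\cdot u=0,\\ u|_{\partial\mc C}=0,\qquad u|_{t=0}=u^{(0)}.\end{array}\right.
\end{equation}
Put $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$ and let $\Delta_N$ be the Neumann Laplacian. The velocity is recovered from the vorticity $\omega=\nabla^\perp\cdot u$ as $u=\nabla^\perp\Delta_N^{-1}\omega$. This formula makes $u_1$ vanish on the walls, but the vanishing of $u_2$ is a constraint on $\omega$. It can be enforced by an unknown source $f$ on the boundary:
\begin{equation}
\label{vort}
\partial_t\omega+u\cdot\nabla\omega=\Delta_N\omega+f\delta_{\partial\mc C},\qquad \partial_{x_1}\Delta_N^{-1}\omega|_{\partial\mc C}=0.
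\end{equation}

Benfatto and Pulvirenti \cite{BP} justified a description of this kind in the half-plane. Boldrighini and Butt\`a \cite{BB} studied \eqref{vort} mode by mode, as had been done in \cite{MS} on the torus and in \cite{DLS} for other boundary conditions. Their main result is Theorem~\ref{thm:main} below. To prove it they find $f$ from a Volterra equation of the first kind, which is inverted by the Laplace transform, and build local solutions and small global solutions by iteration. They then import the decay of the enstrophy from the classical NS theory, continue the solution by a singular Gronwall inequality, and improve the resulting bound by repeated bootstrap. Finally they join the estimates for short, intermediate and long times. We know of no other proof in the literature.

The proof given here needs no inversion formula, no local or small-data theory, and no theorem on the NS system. It rests on two observations. First, each mode of $f$ is a weighted average of $k^2\omega_k+N_k$, where $N_k$ is the transport term, and the constraint allows us to replace $k^2$ by $k_2^2$ in this average. After the replacement, Duhamel's formula bounds $f$ by known terms plus a fraction of itself. The same gain controls the production of enstrophy at the walls. Second, the decay in $t$ and $k_1$ which we want to prove is described by the single weight $(1+\nu|k_1|)^\beta\rme^{\nu(1+|k_1|)t}$. For small $\nu$ this weight is compensated on the low modes by the decay of the enstrophy, while the high modes are controlled by viscosity.

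Several ingredients come from earlier work. Integral constraints on the vorticity go back to Quartapelle and Valz-Gris \cite{QV}. Differentiating the constraint in time to find the vorticity flux is the idea of Anderson \cite{A}, developed by Maekawa \cite{M}; see \cite{LM} for a Hilbert space theory in vorticity variables, including enstrophy estimates. The trapping of Galerkin approximations, with the low modes held by the enstrophy and a small rate in the exponential weight, is the method of Mattingly and Sinai \cite{MS}. Weights growing exponentially in time were used by Foias and Temam \cite{FT}. We close the enstrophy inequality in the classical way, through Agmon's inequality. From \cite{BB} we keep the idea of bounding the transport term by the enstrophy and a weighted supremum norm, and the final check against test functions. We have not found the contraction estimate (Lemmata~\ref{lem:av} and \ref{lem:lin}) elsewhere. All the estimates we use are proved below.

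\section{Notation and statement of the main result}
\label{sec:2}

For $k\in\bb Z^2$ we write $k^2=|k|^2$, $k^\perp=(-k_2,k_1)$ and $e_k(x)=\rme^{\rmi k_1x_1}\cos(k_2x_2)$. The modes of a function $\phi$ on $\mc C$ are $\phi_k=\frac1{2\pi^2}\int_{\mc C}\rmd x\,\phi\,\bar e_k$. They are even in $k_2$, and
\[
\phi=\sum_{k\in\bb Z^2}\phi_ke_k=\sum_{k\in\bb Z^2}\phi_k\rme^{\rmi k\cdot x},\qquad \frac1{2\pi^2}\int_{\mc C}\!\rmd x\,|\phi|^2=\sum_{k\in\bb Z^2}|\phi_k|^2.
\]
As in \cite{BB}, the vorticity is a real function of zero mean, so that
\begin{equation}
\label{sym}
\omega_{0,0}=0,\qquad \omega_{k_1,-k_2}=\omega_{k_1,k_2},\qquad \omega_{-k}=\bar\omega_k.
\end{equation}
The zero mode is omitted from all sums over the modes of a vorticity. We fix $1<\alpha<2$, and denote by $C$ positive constants which depend on $\alpha$ only. The $\ell^p$ norm of a sequence is $\|\cdot\|_p$, and $|\omega|_\alpha:=\sup_k|k|^\alpha|\omega_k|$. Note that $\|\omega\|_2\le C|\omega|_\alpha$.

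The stream function and the velocity are
\begin{equation}
\label{u}
\psi=\Delta_N^{-1}\omega=-\sum_k\frac{\omega_k}{k^2}\,e_k,\qquad u=\nabla^\perp\psi=-\rmi\sum_kk^\perp\frac{\omega_k}{k^2}\,\rme^{\rmi k\cdot x}.
\end{equation}
A \emph{column} is the set of all $k\in\bb Z^2$ with a given first coordinate $k_1\ne0$ and a given parity of $k_2$. Setting $x_2=0$ and $x_2=\pi$ in \eqref{u}, we see that $u|_{\partial\mc C}=0$ if and only if
\begin{equation}
\label{con}
\sum_{k\in\Lambda}\frac{\omega_k}{k^2}=0\qquad\text{for every column }\Lambda.
\end{equation}

The transport term is $N_k[\omega]:=N_k[\omega,\omega]$, where
\begin{equation}
\label{N}
N_k[\omega,\eta]:=\frac{\rmi}{\pi}\sum_{h:\;h+k_2\text{ odd}}\frac{2h}{h^2-k_2^2}\sum_{j+\ell=(k_1,h)}\frac{j^\perp\cdot\ell}{j^2}\,\omega_j\,\eta_\ell.
\end{equation}
If $\omega$ is a trigonometric polynomial, $N_k[\omega]$ is the $k$-th mode of $u\cdot\nabla\omega$. Indeed, the inner sum is the coefficient of $\rme^{\rmi(k_1x_1+hx_2)}$ in $u\cdot\nabla\omega$ and is odd in $h$, while $\int_0^\pi\rmd y\,\sin(hy)\cos(k_2y)$ equals $2h/(h^2-k_2^2)$ for $h+k_2$ odd and zero otherwise. If moreover \eqref{con} holds, an integration by parts gives
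\begin{equation}
\label{Nint}
N_k[\omega]=-\frac1{2\pi^2}\int_{\mc C}\!\rmd x\,\omega\,u\cdot\nabla\bar e_k,\qquad k\in\bb Z^2.
\end{equation}

We call \emph{boundary source} a family of locally integrable functions $f_k(t)$ which vanish for $k_1=0$ and take a common value $f_\Lambda(t)$ on each column $\Lambda$. (These values are the $f_{\pm,k_1}$ of \cite{BB}.) Problem \eqref{vort} is then the system
\begin{equation}
\label{ode}
\dot\omega_k+k^2\omega_k+N_k[\omega]=f_k,\qquad k\in\bb Z^2,
\end{equation}
together with \eqref{con}. A \emph{solution} is a family of locally absolutely continuous functions $\omega_k(t)$, with $|\omega(t)|_\alpha$ locally bounded, which satisfies \eqref{sym} and \eqref{con}, and satisfies \eqref{ode} almost everywhere for some boundary source.

Let $V$ be the space of solenoidal fields in $H^1_0(\mc C)^2$. A \emph{weak solution} of \eqref{ns} is a field $u$ which belongs to $L^2([0,T];V)\cap C([0,T];L^2)$ for all $T$, takes the initial value $u^{(0)}$, and satisfies
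\begin{equation}
\label{weak}
\frac{\rmd}{\rmd t}\int_{\mc C}\!\rmd x\,u\cdot\Phi=\int_{\mc C}\!\rmd x\,u\cdot\Delta\Phi-\int_{\mc C}\!\rmd x\,\Phi\cdot(u\cdot\nabla)u
\end{equation}
for every smooth solenoidal $\Phi$ supported away from $\partial\mc C$; see \cite{T}.

The following is Theorem 2.3 of \cite{BB}.

\begin{theorem}
\label{thm:main}
Let $1<\alpha<2$, $\beta\ge0$ and $D_0>0$. Suppose that $\omega(0)$ satisfies \eqref{sym}, \eqref{con} and
\begin{equation}
\label{data}
|\omega_k(0)|\le\frac{D_0}{|k|^\alpha(1+|k_1|^\beta)}\qquad\forall\,k\ne0.
\end{equation}
Then \eqref{con}, \eqref{ode} have exactly one solution on $[0,\infty)$ with this initial value. There are $D_1,\nu>0$, depending only on $D_0,\alpha,\beta$, such that
\begin{equation}
\label{dec1}
|\omega_k(t)|\le\frac{D_1\,\rme^{-\nu(1+|k_1|)t}}{|k|^\alpha(1+|k_1|^\beta)}\qquad\forall\,k\ne0,\ t\ge0.
\end{equation}
For every $t_0>0$ there is $\tilde D_1=\tilde D_1(D_0,t_0,\alpha,\beta)$ such that
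\begin{equation}
\label{dec2}
|\omega_k(t)|\le\frac{\tilde D_1\,\rme^{-\nu(1+|k_1|)t/2}}{k^2}\qquad\forall\,k\ne0,\ t\ge t_0.
\end{equation}
The field $u=\nabla^\perp\Delta_N^{-1}\omega$ is a weak solution of \eqref{ns} with $u^{(0)}=\nabla^\perp\Delta_N^{-1}\omega(0)$.
\end{theorem}

In Section~\ref{sec:3} we prove \eqref{dec1} and \eqref{dec2} for finite truncations of the system. In Section~\ref{sec:4} we remove the truncation and complete the proof.

\section{Galerkin solutions}
\label{sec:3}

For $1\le n\le\infty$ let $Q_n=\{k\in\bb Z^2\setminus\{0\}:|k_1|,|k_2|\le n\}$. The columns of $Q_n$ are the nonempty intersections of columns with $Q_n$. On such a set $\Lambda$ we use the average
\[
\av{a_k}:=\frac1{S_\Lambda}\sum_{k\in\Lambda}\frac{a_k}{k^2},\qquad S_\Lambda:=\sum_{k\in\Lambda}\frac1{k^2}.
\]
For a sequence supported in $Q_n$, the constraint \eqref{con} says that $\av{\omega_k}=0$ on every column of $Q_n$.

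For $n<\infty$ let $X_n$ be the real vector space of the sequences supported in $Q_n$ which satisfy \eqref{sym} and \eqref{con}. The Galerkin system is
\begin{equation}
\label{gal}
\dot\omega_k+k^2\omega_k+N_k[\omega]=f_k\quad(k\in Q_n),\qquad f_\Lambda:=\av{k^2\omega_k+N_k[\omega]},
\end{equation}
with $f_k=0$ for $k_1=0$. This choice of $f$ preserves \eqref{sym} and gives $\av{\dot\omega_k}=0$. Hence \eqref{gal} is an ODE on the finite-dimensional space $X_n$, with a polynomial vector field.

\begin{theorem}
\label{thm:gal}
Let $\omega(0)\in X_n$ satisfy \eqref{data}. Then the solution of \eqref{gal} exists for all $t\ge0$ and satisfies \eqref{dec1} and \eqref{dec2}, with constants as in Theorem~\ref{thm:main}. In particular, the constants do not depend on $n$.
\end{theorem}

The proof uses four lemmata. The first one supplies the contraction factor.

\begin{lemma}
\label{lem:av}
If $1\le n\le\infty$ and $\Lambda$ is a column of $Q_n$ on which $|k_1|=m$, then
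\[
\av{k_2^2/k^2}\le\frac{19}{20},\qquad \av{|k|^{2-\alpha}}\le Cm^{2-\alpha}.
\]
\end{lemma}
\proof Since $1\le m\le n$, at least $m$ points of $\Lambda$ have $|k_2|\le m$, and at these points $k^2\le2m^2$. This gives the lower bounds in
\[
\frac1{2m}\le S_\Lambda\le\frac1{m^2}+\frac\pi m\le\frac5m,\qquad \sum_{k\in\Lambda}\frac{m^2}{|k|^4}\ge\frac1{4m},\qquad\sum_{k\in\Lambda}\frac1{|k|^\alpha}\le Cm^{1-\alpha}.
\]
The upper bounds follow by comparing the sum over all $k_2\in\bb Z$ with an integral. Therefore $1-\av{k_2^2/k^2}=\av{m^2/k^2}\ge\frac1{20}$ and $\av{|k|^{2-\alpha}}\le Cm^{2-\alpha}$.
\qed

For $0\le\nu\le\frac1{80}$ we define the weight
\begin{equation}
\label{w}
w_k(t):=(1+\nu|k_1|)^\beta\,\rme^{\nu(1+|k_1|)t},
\end{equation}
and we write $w\omega$ for the sequence $w_k\omega_k$. Clearly $1\le w_{j+\ell}\le w_jw_\ell$, and $w\equiv1$ if $\nu=0$. We stress that the constants $C$ below do not depend on $\nu$, $\beta$, $n$ or $T$.

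\begin{lemma}
\label{lem:lin}
Let $1\le n\le\infty$. Suppose that for $t\in[0,T]$ the sequence $\omega(t)$ is supported in $Q_n$, is bounded in the norm $|\cdot|_\alpha$, satisfies \eqref{con}, and solves
\begin{equation}
\label{lin}
\dot\omega_k+k^2\omega_k+g_k=f_k,\qquad k\in Q_n,
\end{equation}
where $f$ is a boundary source. If $|w(0)\omega(0)|_\alpha\le A$ and $w_k|g_k|\le G$ on $[0,T]$ for all $k\in Q_n$, then for $t\in[0,T]$
\begin{equation}
\label{linest}
w_k(t)|\omega_k(t)|\le\frac{A\,\rme^{-k^2t/2}}{|k|^\alpha}+C\big(A|k_1|^{2-\alpha}+G\big)\min\{t,|k|^{-2}\}.
\end{equation}
\end{lemma}
\proof Integrate \eqref{lin} in time and average over a column $\Lambda$ of $Q_n$. The series converge uniformly in $t$ because $\alpha>1$. Since $\av{\omega_k}=0$ at all times, we get $f_\Lambda=\av{k^2\omega_k+g_k}$ almost everywhere. As $k_1$ is constant on $\Lambda$, we also have $\av{k_1^2\omega_k}=0$. Thus, after a change on a null set of times,
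\begin{equation}
\label{f}
f_\Lambda=\av{k_2^2\,\omega_k}+\av{g_k}.
\end{equation}
In particular $F:=\sup_{[0,T]}w_k|f_\Lambda|$, which is the same for all $k\in\Lambda$, is finite.

The weight $w_k$ grows at the rate $\nu(1+|k_1|)\le k^2/40$. So Duhamel's formula gives
\begin{equation}
\label{duh}
\begin{split}
w_k(t)|\omega_k(t)|&\le\frac{A\,\rme^{-39k^2t/40}}{|k|^\alpha}+(F+G)\int_0^t\!\rmd s\,\rme^{-39k^2s/40}\\
&\le\frac{A\,\rme^{-k^2t/2}}{|k|^\alpha}+\frac{40}{39}(F+G)\min\{t,|k|^{-2}\}.
\end{split}
\end{equation}
We insert this in \eqref{f} and apply Lemma~\ref{lem:av}:
\[
F\le A\av{|k|^{2-\alpha}}+\frac{40}{39}(F+G)\av{k_2^2/k^2}+G\le CA|k_1|^{2-\alpha}+\frac{38}{39}F+2G.
\]
Hence $F\le C(A|k_1|^{2-\alpha}+G)$, and \eqref{duh} becomes \eqref{linest}. For $k_1=0$ there is no source, and \eqref{duh} holds with $F=0$.
\qed

\begin{remark}\rm
With $k^2$ in place of $k_2^2$ in \eqref{f}, the coefficient of $F$ in the last display would be at least $1$, even for $\nu=0$, and nothing would follow. It is the second use of the constraint that makes it unnecessary to solve the equation for $f$.
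\end{remark}

\begin{lemma}
\label{lem:N}
If $\|w\omega\|_2$ and $|w\eta|_\alpha$ are finite, the double series \eqref{N} converges absolutely and
\[
w_k\,|N_k[\omega,\eta]|\le C\,\|w\omega\|_2\,|w\eta|_\alpha\qquad\forall\,k\in\bb Z^2.
\]
\end{lemma}
\proof Put $a_j=w_j|\omega_j|/|j|$ and $b_\ell=w_\ell|\ell||\eta_\ell|$, with $a_0=b_0=0$. Fix a finite $p>4/(\alpha-1)$, and let $p'\in(1,2)$ be the conjugate exponent. We use $w_{j+\ell}\le w_jw_\ell$, H\"older's inequality in $h$, and Young's convolution inequality on $\bb Z^2$. They show that $w_k$ times the sum of the absolute values of the terms in \eqref{N} is at most
\[
\sum_{h:\;h+k_2\text{ odd}}\Big(\frac1{|h-k_2|}+\frac1{|h+k_2|}\Big)(a*b)_{k_1,h}\le C\|a*b\|_p\le C\|a\|_{p'}\|b\|_{p/2}.
\]
Now $\|b\|_{p/2}\le C|w\eta|_\alpha$, because $(\alpha-1)p/2>2$. Also $\|a\|_{p'}\le C\|w\omega\|_2$ by H\"older's inequality, because $|j|^{-1}$ is in $\ell^s$ for $\frac1s=\frac12-\frac1p$.
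\qed

\begin{lemma}
\label{lem:E}
Under the assumptions of Theorem~\ref{thm:gal} the solution of \eqref{gal} is global, and $\|\omega(t)\|_2\le H\rme^{-t/40}$ for some $H=H(D_0,\alpha)$.
\end{lemma}
\proof With all sums taken over $Q_n$, set
\[
\mc U=\sum\frac{|\omega_k|^2}{k^2},\qquad\mc E=\sum|\omega_k|^2,\qquad\mc P=\sum k^2|\omega_k|^2,\qquad\mc Z=\sum\frac{|N_k|^2}{k^2}.
\]
We may assume $\omega\ne0$. Multiply \eqref{gal} by $\bar\omega_k/k^2$ and sum. The source drops out by \eqref{con}. The transport term drops out by \eqref{Nint}, since $u\cdot\nabla\psi=0$. Thus $\dot{\mc U}=-2\mc E$. It follows that the solution is global, that $\mc U\le\mc U(0)$, and that $\int_0^\infty\rmd t\,\mc E\le\mc U(0)/2$.

Next multiply \eqref{gal} by $\bar\omega_k$ and sum. On a column $\Lambda$ put $a=\av{k_2^2\omega_k}=\av{k^2\omega_k}$ and $b=\av{N_k}$, so that $\sum_{k\in\Lambda}f_k\bar\omega_k=S_\Lambda(a+b)\bar a$. By the Cauchy-Schwarz inequality and Lemma~\ref{lem:av},
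\[
S_\Lambda|a|^2\le S_\Lambda\av{k_2^2/k^2}\av{|k|^4|\omega_k|^2}\le\frac{19}{20}\sum_{k\in\Lambda}k^2|\omega_k|^2,\qquad S_\Lambda|b|^2\le\sum_{k\in\Lambda}\frac{|N_k|^2}{k^2}.
\]
Summing over the columns, the source contributes at most $\frac{19}{20}\mc P+\sqrt{\mc P\mc Z}$. The transport term contributes at most $\sqrt{\mc P\mc Z}$. Hence
\begin{equation}
\label{dE}
\tfrac12\dot{\mc E}\le-\tfrac1{20}\mc P+2\sqrt{\mc P\mc Z}.
\end{equation}

The function $\chi=\sum N_ke_k/k^2$ satisfies $\frac1{2\pi^2}\int_{\mc C}\rmd x\,|\nabla\chi|^2=\mc Z$. By \eqref{Nint},
\[
\mc Z=-\frac1{2\pi^2}\int_{\mc C}\!\rmd x\,\omega\,u\cdot\nabla\bar\chi\le\sqrt{\mc E\mc Z}\,\sup|u|.
\]
Splitting the next sum at $|k|=\rho:=(\mc P/\mc U)^{1/4}\ge1$ and applying the Cauchy-Schwarz inequality to each part, we get Agmon's inequality
\[
\sup|u|\le\sum\frac{|\omega_k|}{|k|}\le C\big(\rho\sqrt{\mc U}+\rho^{-1}\sqrt{\mc P}\big)\le C(\mc U\mc P)^{1/4}.
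\]
Therefore $2\sqrt{\mc P\mc Z}\le C\mc P^{3/4}(\mc U\mc E^2)^{1/4}\le\frac1{40}\mc P+C\mc U\mc E^2$. Since $\mc P\ge\mc E$, inequality \eqref{dE} gives $\dot{\mc E}\le\big(-\frac1{20}+C\mc U(0)\mc E\big)\mc E$. Integrating,
\[
\mc E(t)\le\mc E(0)\exp\big(C\mc U(0)^2-t/20\big).
\]
Finally $\mc U(0)\le\mc E(0)\le CD_0^2$ by \eqref{data}.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:gal}.} Put $z(t)=w(t)\omega(t)$. Whatever the value of $\nu\le\frac1{80}$, \eqref{data} gives $|z(0)|_\alpha\le A:=2^\beta D_0$. If $\|z\|_2\le B$ and $|z|_\alpha\le M$ on some interval $[0,T]$, then Lemma~\ref{lem:N} allows us to apply Lemma~\ref{lem:lin} with $g_k=N_k[\omega]$ and $G=CBM$. In particular, on that interval,
\begin{equation}
\label{high}
|k|^\alpha|z_k|\le C_*\big(A+BM|k|^{\alpha-2}\big),
\end{equation}
where $C_*\ge1$ depends only on $\alpha$.

We now choose $B$, $L\ge1$, $M$, $K\ge1$ and $\nu$, in this order, so that
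\begin{gather*}
B=2^\beta H+1,\qquad C_*BL^{\alpha-2}\le\tfrac14,\qquad M=4C_*A+2BL^\alpha,\\
M^2\sum_{|k|>K}|k|^{-2\alpha}\le1,\qquad\nu=\frac1{80K}.
\end{gather*}
This is possible because $1<\alpha<2$. All five numbers depend only on $D_0,\alpha,\beta$.

We claim that $|z(t)|_\alpha<M$ for all $t\ge0$. This holds at $t=0$, and $|z(t)|_\alpha$ is continuous since there are finitely many modes. Suppose that $T$ is the first time at which it equals $M$. For $|k|\le K$ we have $w_k(t)\le2^\beta\rme^{t/40}$. So, by Lemma~\ref{lem:E}, for $t\le T$,
\begin{equation}
\label{low}
\|z(t)\|_2\le2^\beta\rme^{t/40}\|\omega(t)\|_2+M\Big(\sum_{|k|>K}|k|^{-2\alpha}\Big)^{1/2}\le B.
\end{equation}
For $|k|\le L$ this gives $|k|^\alpha|z_k(T)|\le BL^\alpha\le M/2$. For $|k|>L$, \eqref{high} gives $|k|^\alpha|z_k(T)|\le C_*A+M/4\le M/2$. This contradicts $|z(T)|_\alpha=M$ and proves the claim.

Since $1+|k_1|^\beta\le2\nu^{-\beta}(1+\nu|k_1|)^\beta$, the claim implies \eqref{dec1} with $D_1=2\nu^{-\beta}M$. Moreover, \eqref{low} now holds for all $t$, and hence so does \eqref{linest} with $G=CBM$. Thus
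\[
k^2|\omega_k(t)|\le\rme^{-\nu(1+|k_1|)t}\Big[A|k|^{2-\alpha}\rme^{-k^2t/2}+CA|k_1|^{2-\alpha}+CBM\Big].
\]
The product of the square bracket with $\rme^{-\nu(1+|k_1|)t/2}$ is bounded uniformly in $k$ and in $t\ge t_0$. This proves \eqref{dec2}.
\qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:4}

\noindent{\bf Existence and decay.} Truncating the initial datum destroys \eqref{con}, so we correct it. On each column $\Lambda$ of $Q_n$ set
\[
\omega^{(n)}_k(0)=\omega_k(0)-\frac{c_\Lambda}{|k|^\alpha},\qquad c_\Lambda=\frac{\av{\omega_k(0)}}{\av{|k|^{-\alpha}}}.
\]
Leave the modes in $Q_n$ with $k_1=0$ unchanged, and set those outside $Q_n$ to zero. Then $\omega^{(n)}(0)\in X_n$. Since $|c_\Lambda|\le D_0/(1+|k_1|^\beta)$, this datum satisfies \eqref{data} with $2D_0$ in place of $D_0$. Since $\omega(0)$ satisfies \eqref{con}, $c_\Lambda\to0$ as $n\to\infty$ for each fixed $k_1$ and parity. Hence $\omega^{(n)}_k(0)\to\omega_k(0)$ for every $k$.

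By Theorem~\ref{thm:gal}, the corresponding solutions $\omega^{(n)}$ of \eqref{gal} satisfy \eqref{dec1} and \eqref{dec2} uniformly in $n$. Lemmata~\ref{lem:N} and \ref{lem:av} then give
\begin{equation}
\label{bounds}
|N_k[\omega^{(n)}]|\le CD_1^2,\qquad|f^{(n)}_k|\le C\big(D_1|k_1|^{2-\alpha}+D_1^2\big).
\end{equation}
So for each $k$ the derivative $\dot\omega^{(n)}_k$ is bounded uniformly in $n$ and $t$. By the Arzel\`a-Ascoli theorem and a diagonal argument, along a subsequence every $\omega^{(n)}_k$ converges locally uniformly to a function $\omega_k$. The limit satisfies \eqref{sym}, \eqref{dec1} and \eqref{dec2}.

The bounds $|\omega_k^{(n)}|\le D_1|k|^{-\alpha}$ and \eqref{bounds} allow us to pass to the limit by dominated convergence, successively in \eqref{con}, in \eqref{N} (by the absolute convergence in Lemma~\ref{lem:N}), in the formula for $f_\Lambda$ in \eqref{gal}, and in the time integral of \eqref{gal}. Hence $\omega$ satisfies \eqref{con}, and it satisfies \eqref{ode} for $k\ne0$, with $N_k$ and $f_k$ bounded as in \eqref{bounds}. For the same reason $N_k$ and $f_k$ are continuous in $t$, so each $\omega_k$ is $C^1$.

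For each $t$ the vorticities and the velocities converge in $L^2(\mc C)$, so \eqref{Nint} holds for the limit. In particular $N_0[\omega]=0$, which is \eqref{ode} for $k=0$.

\medskip
\noindent{\bf Uniqueness.} Let $\omega$ and $\tilde\omega$ be solutions with the same initial value, and let $R$ bound their norms $|\cdot|_\alpha$ on $[0,T]$. The difference $\eta=\omega-\tilde\omega$ satisfies \eqref{con} and \eqref{lin}, with $n=\infty$ and $g_k=N_k[\eta,\omega]+N_k[\tilde\omega,\eta]$. For $\tau\le T$ put $d=\sup_{[0,\tau]}|\eta|_\alpha$. We apply Lemmata~\ref{lem:N} and \ref{lem:lin} on $[0,\tau]$ with $\nu=0$, $A=0$ and $G=CRd$. Since $|k|^\alpha\min\{t,|k|^{-2}\}\le t^{1-\alpha/2}$, we obtain
\[
d\le CR\,\tau^{1-\alpha/2}\,d.
\]
Thus $d=0$ if $\tau$ is small in terms of $R$ and $\alpha$. Finitely many such steps cover $[0,T]$.

\medskip
\noindent{\bf The NS system.} By \eqref{u}, \eqref{con} and \eqref{dec1} we have $u\in C([0,\infty);V)$, with the required initial value. It remains to check \eqref{weak}. Given a test field $\Phi$, put $\phi(x)=-\int_0^{x_2}\rmd y\,\Phi_1(x_1,y)$. Then $\nabla^\perp\phi=\Phi$, so $\phi$ is constant near each wall. Its even periodic extension in $x_2$ is therefore smooth, and its modes decay faster than any power. Constancy on the two walls also gives $\sum_{k_2}\phi_k=\sum_{k_2}(-1)^{k_2}\phi_k=0$ for $k_1\ne0$. That is, $\sum_{k\in\Lambda}\phi_k=0$ for every column.

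Multiply \eqref{ode} by $\bar\phi_k$ and sum over $k$, which is legitimate by \eqref{bounds}. The source drops out, and \eqref{Nint} gives
\begin{equation}
\label{wv}
\frac{\rmd}{\rmd t}\int_{\mc C}\!\rmd x\,\omega\,\phi=\int_{\mc C}\!\rmd x\,\omega\,\Delta\phi+\int_{\mc C}\!\rmd x\,\omega\,u\cdot\nabla\phi.
\end{equation}
As $u$ vanishes on the walls, the first two integrals equal $-\int_{\mc C}\rmd x\,u\cdot\Phi$ and $-\int_{\mc C}\rmd x\,u\cdot\Delta\Phi$. The third equals $\int_{\mc C}\rmd x\,\Phi\cdot(u\cdot\nabla)u$, because $(u\cdot\nabla)u=\frac12\nabla|u|^2+\omega u^\perp$ and $u^\perp\cdot\Phi=u\cdot\nabla\phi$. Hence \eqref{wv} is \eqref{weak}, and the proof is complete.
\qed

\end{document}
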